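\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title[Fractal transference with arbitrary digit sets]{Fractal transference in continued fractions\\ with arbitrary digit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakajima and Takahasi proved a fractal transference principle for continued fractions whose digits are pairwise distinct and lie in a set $S\subset\N$ of polynomial density. We determine what happens for every infinite $S$. We give a formula for the Hausdorff dimension of the set of these continued fractions, show that it is attained by those which use every element of $S$, and find a necessary and sufficient condition on $S$ for the principle to hold. The condition can fail, even if $S$ has positive upper density. We also compute the dimension under the further requirement that the $n$-th digit be the $n$-th element of $S$ for a set of $n$ of density one. For the integers, the primes and all other sets of polynomial density, this requirement costs no dimension. A single fractal therefore carries the patterns of all dense subsets of $S$, at their natural positions. The proofs apply to a large class of iterated function systems.
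\end{abstract}

\maketitle

\section{Introduction}

A dense set of integers cannot avoid additive patterns. For $A\subset S\subset\N$ with $S$ infinite, put
\[\overline d(A|S)=\limsup_{N\to\infty}\frac{\#(A\cap[1,N])}{\#(S\cap[1,N])},\qquad
d_{\rm B}(A)=\limsup_{N\to\infty}\sup_{M\in\N}\frac{\#(A\cap[M,M+N])}{N},\]
and $\overline d(A)=\overline d(A|\N)$. Szemer\'edi \cite{Sz} found arbitrarily long arithmetic progressions in every $A$ with $d_{\rm B}(A)>0$. Green and Tao \cite{GT} did the same for every subset $A$ of the primes $\mathbb P$ with $\overline d(A|\mathbb P)>0$. The polynomial versions are due to Bergelson and Leibman \cite{BL} and to Tao and Ziegler \cite{TZ}.

Let $a_1(x),a_2(x),\ldots$ be the digits of the regular continued fraction of an irrational $x\in(0,1)$. Throughout, $S=\{b_1<b_2<\cdots\}$ is an infinite subset of $\N$ with convergence exponent $\tau(S)=\limsup_n\log n/\log b_n$, and
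\[E(S)=\{x\in(0,1)\setminus\mathbb Q\colon\text{the digits of $x$ are pairwise distinct and lie in }S\}.\]
The points whose digits lie in $S$ and tend to infinity form a set of Hausdorff dimension $\tau(S)/2$. This is due to Good \cite{G} for $S=\N$, and to Wang and Wu \cite{WW} in general. Ramharter \cite{R} showed that $\dimH E(\N)=1/2$.

Nakajima and Takahasi \cite{NT1} connected the two subjects. For a non-empty $F\subset E(S)$, let
\[\Fix(F)=\bigcup_{n\in\N}\bigcap_{x\in F}\{a_n(x)\}\]
be the set of digits that occur at one and the same position in all points of $F$. We say that $F$ \emph{retains} a set $A\subset S$ if $\overline d(\Fix(F)\cap A|S)=\overline d(A|S)$. We say that \emph{the transference principle holds for $S$} if every $A\subset S$ with $\overline d(A|S)>0$ is retained by some $F\subset E(S)$ with $\dimH F=\dimH E(S)$. By \cite[Theorem~1.4]{NT1}, the principle holds and $\dimH E(S)=1/(2\alpha)$ if $S$ has \emph{polynomial density}, that is,
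\[\#(S\cap[1,N])\asymp N^{1/\alpha}(\log N)^{-\beta}\quad\text{for some }\alpha\ge1,\ \beta\ge0.\]
For $S=\N$ there is also a version for $d_{\rm B}$ \cite[Theorem~1.1]{NT1}. The principle has since been extended to digit vectors in $\N^d$ by Guo, Ouyang, Qiu and Zhang \cite{GOQZ}, to Laurent series by Nakajima \cite{N}, and to planar conformal systems by Nakajima and Takahasi \cite{NT2}. Each extension assumes regular growth of the ambient digit set. In this paper we make no assumption on $S$.

\subsection{Statements of results and their consequences}

\subsubsection{First main result}
Let $P(S)$ be the set of $x\in E(S)$ in whose expansion every element of $S$ occurs. Let $W(T)$ be the set of finite words with pairwise distinct letters from $T$, the empty word included. Write $\mathcal H^t_\infty(K)$ for the Hausdorff content of $K$, the infimum of $\sum_i(\diam U_i)^t$ over countable covers of $K$. Put
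\[Z_t(T)=\sum_{w\in W(T)}\prod_i w_i^{-2t},\qquad
H_t(T)=\mathcal H^t_\infty\Big(\bigcup_{a\in T}\Big[\frac1{a+1},\frac1a\Big]\Big).\]
For $B\subset\N$ define
\begin{equation}\label{Delta}
\begin{split}
\Gamma_t(B)&=\inf\{Z_t(T)H_t(B\setminus T)\colon T\subset B,\ Z_t(T)<\infty\},\\
\Delta(B)&=\inf\{t>0\colon\Gamma_t(B)=0\}.
\end{split}
\end{equation}
In particular $\Delta(B)=0$ if $B$ is finite.

\begin{thm}[dimension formula]\label{thmA}
Let $S\subset\N$ be infinite.
\begin{itemize}
\item[(a)] We have $\dimH P(S)=\dimH E(S)=\Delta(S)$.
\item[(b)] For every $D\subset S$,
\[\max\{\dimH F\colon\emptyset\ne F\subset E(S),\ D\subset\Fix(F)\}=\Delta(S\setminus D),\]
and the maximum is attained by a subset of $P(S)$.
\end{itemize}
\end{thm}

The pointwise form of the principle in \cite{NT1} says that no dimension is lost by requiring $\overline d(\{a_n(x)\colon n\in\N\}\cap A|S)=\overline d(A|S)$. By (a), this is true for every $S$ and every $A$. Part (b) gives the exact price of fixing the positions of a given set of digits.

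\subsubsection{Second main result}
For $m\ge2$ put $\theta_m=\log m/(2\log b_m)$. With the convention $\sup\emptyset=0$, define
\[\rho(S)=\inf_{\eps>0}\liminf_{n\to\infty}\,\sup\{\theta_m\colon b_n<b_m\le b_n^{\eps n}\}.\]
We call an infinite set $Q\subset\N$ \emph{thin} if the gaps between its consecutive elements tend to infinity. A thin set satisfies $d_{\rm B}(Q)=0$.

\begin{thm}[criterion for transference]\label{thmB}
Let $S\subset\N$ be infinite.
\begin{itemize}
\item[(a)] There exist a thin set $Q$ and a set $F\subset P(S)$ such that $\dimH F=\rho(S)$ and $\Fix(F)\supset\{b_n\colon n\notin Q\}$. In particular, $F$ retains every $A\subset S$.
\item[(b)] For every $\theta>\rho(S)$ there exists $A\subset S$ with $\overline d(A|S)>0$ such that every $F\subset E(S)$ retaining $A$ satisfies $\dimH F\le\theta$.
\item[(c)] The transference principle holds for $S$ if and only if $\Delta(S)=\rho(S)$. This equality holds whenever $\dimH E(S)=\tau(S)/2$.
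\end{itemize}
\end{thm}

\subsubsection{Third main result}
So far the positions of the fixed digits were ours to choose. We now ask that $b_n$ stand at position $n$. Put
\[E^*(S)=\{x\in E(S)\colon\overline d(\{n\colon a_n(x)\ne b_n\})=0\},\]
\[\sigma(S)=\inf_{\eps>0}\liminf_{n\to\infty}\,\sup\{\theta_m\colon b_n^{1/\eps}\le b_m\le b_n^{\eps n}\}.\]

\begin{thm}[transference at the natural positions]\label{thmC}
For every infinite $S\subset\N$ we have $\dimH E^*(S)=\sigma(S)$. Moreover, there is a thin set $Q$ such that
\begin{equation}\label{FQ}
F_Q=\{x\in P(S)\colon a_n(x)=b_n\text{ for all }n\notin Q\}
\end{equation}
has Hausdorff dimension $\sigma(S)$.
\end{thm}

The three dimensions satisfy
\begin{equation}\label{chain}
\liminf_{n\to\infty}\theta_n\le\sigma(S)\le\rho(S)\le\Delta(S)\le\limsup_{n\to\infty}\theta_n=\frac{\tau(S)}2,
\end{equation}
as we check in Section~\ref{rest}. This gives the following statement.

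\begin{cor}\label{regular}
If $\log b_n/\log n\to\alpha\in[1,\infty)$, then there is a thin set $Q$ such that $\dimH F_Q=\dimH E(S)=1/(2\alpha)$.
\end{cor}

Corollary~\ref{regular} contains Theorems~1.1 and 1.4 of \cite{NT1}. Its hypothesis is weaker than polynomial density, the set $F_Q$ does not depend on $A$, and the fixed digits have relative density one and stand at their natural positions.

\subsubsection{Polynomial progressions in $\N$ and in primes}
Suppose that
\begin{equation}\label{dense}
S=\N\text{ and }d_{\rm B}(A)>0,\quad\text{or}\quad S=\mathbb P,\ A\subset\mathbb P\text{ and }\overline d(A|\mathbb P)>0.
\end{equation}
Let $h_1,\ldots,h_\ell\in\mathbb Z[X]$ vanish at $0$. By \cite[Theorem~${\rm B}_0$]{BL} in the first case (in the form of \cite[Theorem~1.2]{NT1}) and \cite[Theorem~1.3]{TZ} in the second, there are $k\in\mathbb Z$ and $m\in\N$ with $k+h_i(m)\in A$ for all $i$. Condition \eqref{dense} survives the removal of $\{b_n\colon n\in Q\}$ from $A$ if $Q$ is thin. So Corollary~\ref{regular} yields the next result.

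\begin{cor}
Let $S=\N$ or $S=\mathbb P$. There is a set $F\subset P(S)$ of Hausdorff dimension $1/2$ with the following property. For all $A$ and $h_1,\ldots,h_\ell$ as above, there are $k\in\mathbb Z$ and $m,n_1,\ldots,n_\ell\in\N$ such that
\[a_{n_i}(x)=b_{n_i}=k+h_i(m)\in A\quad\text{for all }x\in F\text{ and }1\le i\le\ell.\]
\end{cor}

For $S=\N$ we have $n_i=k+h_i(m)$, so the positions form the same progression as the digits.

\subsubsection{Finite patterns in arbitrary digit sets}
Patterns that recur in $S$ can be transferred whether or not the principle holds.

\begin{cor}\label{patterns}
Let $S\subset\N$ be infinite. For each $i\in\N$, let $\mathcal C_i$ be a family of non-empty finite subsets of $S$ which have the same cardinality and arbitrarily large minima. Then there is $F\subset P(S)$ with $\dimH F=\dimH E(S)$ such that $\Fix(F)$ contains a member of every $\mathcal C_i$.
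\end{cor}

\subsection{Essential role of gaps in the digit set}
If digits may repeat, one can use a finite part of $S$ for as long as one likes before crossing a gap. If they may not, a finite part is soon exhausted, and long gaps cost dimension.

\begin{pro}\label{example}
Let $0<\tau\le\beta\le1$ and $c>0$. Starting from a sufficiently large integer $N_1$, put
\[n_k=\lfloor N_k^\tau\rfloor,\qquad d_k=\lfloor N_k^{\beta-\tau}\rfloor,\qquad N_{k+1}=\lceil N_k^{cn_k}\rceil,\]
and let $S=\bigcup_{k\ge1}\{N_k+id_k\colon0\le i<n_k\}$. Then
\[\tau(S)=\tau,\qquad\dimH E(S)=\frac{\tau}{2+c(2-\beta)},\qquad\rho(S)=0.\]
In particular, the transference principle fails for $S$.
\end{pro}

For $\tau=\beta=1$ this set has upper density $1/2$. For $\tau<1$, two different values of $\beta\in[\tau,1)$ give sets $\{b_n\}$ and $\{b'_n\}$ with $b_n/b'_n\to1$ but with different dimensions. Thus $\dimH E(S)$ is not determined by the asymptotics of $b_n$, which accounts for the Hausdorff content in \eqref{Delta}.

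\subsection{Outline of proofs of the main results}
The upper bounds come from cutting an expansion at its first very large digit. For a lower bound $s$ we generate digits at random and follow two quantities. The \emph{reserve} is the $s$-th power of the size of the current cylinder divided by its probability. The \emph{cost} measures how concentrated the distribution of the next digit is. The dimension is at least $s$ if the cost stays below a constant multiple of the reserve. The construction for Theorem~\ref{thmA} has three steps.
\begin{itemize}
\item {\bf Step 1:} use $\Gamma_t(S)>0$ to find, beyond any given scale, a distribution on the digits with small atoms and controlled cost.
\item {\bf Step 2:} build a seed set. For each sufficiently populated scale in turn, draw a bounded number of digits from the distribution of Step~1. This raises the reserve enough to enter that scale, whose unused digits are then written in random order.
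\item {\bf Step 3:} insert the missing digits at sparse fixed positions.
\end{itemize}
Theorem~\ref{thmB}(a) uses a thinner seed set. In Theorem~\ref{thmC} almost all positions are prescribed, and we compensate with rare digits that are much larger than their neighbours.

The scheme of a seed set followed by an insertion is that of \cite{NT1}, where it is traced to work of Tong and Wang and of Zhang and Cao. The volume count in Lemma~\ref{net} is standard for conformal systems \cite{MU} and is also used in \cite{NT2}. Step~1 is a variant of Frostman's lemma, proved with the usual $5r$-covering argument; see \cite{Ma} for both. Arrangements of distinct digits in dyadic blocks were used by Lee \cite{L} for systems with regularly varying weights.

\subsection{Structure of the paper}
Section~2 sets up a class of iterated function systems, in which all proofs take place, and collects covering estimates. Section~3 contains the three steps. In Section~4 we prove the results stated above. Section~5 records what the proofs give for other expansions.

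\section{Preliminaries}
We fix the setting in Section~\ref{setting}, give a criterion for lower bounds in Section~\ref{lower}, and estimate the sums $Z_t$ in Section~\ref{partition}. The letter $C$ denotes positive constants that may change from line to line. They depend only on the system and on the parameters fixed at the time.

\subsection{Iterated function systems}\label{setting}
Let $X$ be a compact metric space of diameter $1$ that is Ahlfors regular of dimension $q>0$. That is, the $\mathcal H^q$-measure of a closed ball of radius $\xi\le1$ is comparable to $\xi^q$. Let $\varphi_n\colon X\to X$, $n\in\N$, be maps. For $V\subset\N$ write $X_V=\bigcup_{a\in V}\varphi_a(X)$ and $\delta(V)=\diam X_V$. We assume the following.
\begin{itemize}
\item[(H1)] There are numbers $0<r_n^-\le r_n$ such that $(r_n)$ is non-increasing, $r_n\to0$, $\log r_n^-/\log r_n\to1$, and for all $x,y\in X$,
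\[r_n^-\dist(x,y)\le\dist(\varphi_n(x),\varphi_n(y))\le r_n\dist(x,y).\]
\item[(H2)] $\mathcal H^q(\varphi_m(X)\cap\varphi_n(X))=0$ for $m\ne n$.
\end{itemize}
The next condition is needed only for the upper bounds in Sections~\ref{pfB} and \ref{pfC}.
\begin{itemize}
\item[(H3)] There is $\gamma\in(0,1]$ such that $\delta(\{n,n+1,\ldots\})\le r_n^\gamma$ for all large $n$.
\end{itemize}

For a word $w=w_1\cdots w_n$ put $|w|=n$, $\varphi_w=\varphi_{w_1}\circ\cdots\circ\varphi_{w_n}$, $r_w=\prod_i r_{w_i}$ and $r_w^-=\prod_i r^-_{w_i}$. Let $\Omega(B)$ be the set of injective sequences $\omega\colon\N\to B$, and $\mathfrak S(B)$ the set of bijective ones. For $\omega\in\Omega(\N)$ let $\pi(\omega)$ be the unique point of $\bigcap_n\varphi_{\omega_1\cdots\omega_n}(X)$. For $Y\subset\Omega(\N)$ we write $\dim Y=\dimH\pi(Y)$. Put
\[Z_t(T)=\sum_{w\in W(T)}r_w^t,\qquad H_t(T)=\mathcal H^t_\infty(X_T),\]
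and define $\Gamma_t$ and $\Delta$ by \eqref{Delta}. Let $L_n=-\log r_n$, and $\theta_n=\log n/L_n$ for large $n$. Set $\overline\theta=\limsup_n\theta_n$ and
\begin{align*}
\rho&=\inf_{\eps>0}\liminf_{n\to\infty}\,\sup\{\theta_m\colon m>n,\ L_m\le\eps nL_n\},\\
\sigma&=\inf_{\eps>0}\liminf_{n\to\infty}\,\sup\{\theta_m\colon L_n/\eps\le L_m\le\eps nL_n\}.
\end{align*}

For continued fractions with digits in $S$ we take
\[X=[0,1],\qquad\varphi_n(x)=\frac1{b_n+x},\qquad r_n=b_n^{-2},\qquad r_n^-=(b_n+1)^{-2}.\]
Then (H1)--(H3) hold with $q=1$ and $\gamma=1/2$. The map $\pi$ sends $\Omega(\N)$ bijectively onto $E(S)$, and $\mathfrak S(\N)$ onto $P(S)$. From now on we identify the digit $b_n$ with its index $n$. The quantities just defined then agree with those of Section~1, and upper density relative to $S$ becomes upper density in $\N$.

We record three consequences of (H1) and (H2). First, let $M\ge1$ and $\eps>0$. All but finitely many digits $a$ satisfy $r_a\le1$ and $Mr_a/r_a^-\le r_a^{-\eps}$, and each exception occurs at most once in a word of $W(\N)$. Hence
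\begin{equation}\label{distortion}
r_w\le C\quad\text{and}\quad M^{|w|}\frac{r_w}{r_w^-}\le Cr_w^{-\eps}\qquad\text{for all }w\in W(\N).
\end{equation}
Second, $r_a^-\ge C^{-1}r_a^2$ for all $a$, and so
\begin{equation}\label{trivial}
\delta(V)\ge C^{-1}r_m^2\quad\text{if }V\cap[1,m]\ne\emptyset.
\end{equation}
Third, (H2) gives $\sum_a(r_a^-)^q\le1$. Therefore $nr_n^{2q}\le\sum_ar_a^{2q}<\infty$, and
\begin{equation}\label{growth}
\log n\le3qL_n\quad\text{for all large }n.
\end{equation}

\subsection{Lower bounds of Hausdorff dimension}\label{lower}
For $w\in W(\N)$ and a non-empty $V\subset\N$, the \emph{sector} $[w,V]$ is the set of $\omega\in\Omega(\N)$ that begin with $wa$ for some $a\in V$. We assign to it the \emph{size} $r_w\delta(V)$.

\begin{lem}\label{net}
For $Y\subset\Omega(\N)$, $\dim Y$ is the infimum of all $t>0$ such that $Y$ has countable covers by sectors with arbitrarily small sum of $t$-th powers of sizes.
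\end{lem}

\begin{proof}
Since $\pi([w,V])\subset\varphi_w(X_V)$, the infimum is at least $\dim Y$.

For the converse, let $\eps\in(0,1)$, and let $U\subset X$ have diameter at most $\xi\in(0,1)$. For each $\omega\in\pi^{-1}(U)$ take the shortest prefix $wa$ with $r_{wa}<\xi$. Let $\mathcal W$ be the set of words $w$ obtained in this way, and $V_w$ the set of digits $a$ obtained with $w$. The sectors $[w,V_w]$, $w\in\mathcal W$, cover $\pi^{-1}(U)$. Since $r_w\ge\xi$, \eqref{distortion} with $M=2$ gives
\[|w|+1\le C\xi^{-\eps},\qquad r_w/r_w^-\le C\xi^{-\eps}.\]
The sets $\varphi_{wa}(X)$, $a\in V_w$, meet $U$ and have diameter less than $\xi$. Hence $r_w^-\delta(V_w)\le3\xi$, and $[w,V_w]$ has size at most $C\xi^{1-\eps}$.

For $w\in\mathcal W$ choose $x_w$ with $\varphi_w(x_w)\in U$. The image under $\varphi_w$ of the ball of radius $\xi/r_w$ about $x_w$ has $\mathcal H^q$-measure at least $C^{-1}\xi^{q(1+\eps)}$. All these images lie in one ball of radius $2\xi$. By (H2), those belonging to distinct words of equal length meet in null sets. So $\mathcal W$ has at most $C\xi^{-q\eps}$ words of each length, and $\#\mathcal W\le C\xi^{-(q+1)\eps}$.

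Given $t>u>\dim Y$, choose $\eps$ with $t(1-\eps)-(q+1)\eps\ge u$. The $t$-th powers of the sizes of our sectors then sum to at most $C\xi^u$. Apply this to each member of a cover of $\pi(Y)$ by sets of diameters at most $\xi_i$, with $\sum_i\xi_i^u$ small.
\end{proof}

A \emph{rule} generates a random element of $\Omega(\N)$ digit by digit. When the word $w$ has been written, the next digit is chosen according to a finitely supported probability vector $p_w$ on the digits not in $w$. Let $\mu$ be the law of the resulting sequence, and $\mu(w)$ the probability that it begins with $w$. Fix $s>0$. Define the \emph{reserve} of a word with $\mu(w)>0$, and the \emph{cost} of a probability vector $p$, by
\[\Lambda(w)=\frac{r_w^s}{\mu(w)},\qquad\kappa(p)=\sup_{\emptyset\ne V\subset\N}\frac{p(V)}{\delta(V)^s}.\]
The reserve starts at $1$, and writing $a$ after $w$ multiplies it by $r_a^s/p_w(a)$. By \eqref{trivial},
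\begin{equation}\label{cost}
\kappa(p)\le Cr_m^{-2s}\quad\text{if $p$ is supported in }[1,m].
\end{equation}

\begin{lem}\label{mass}
Suppose that $\kappa(p_w)\le C\Lambda(w)$ whenever $\mu(w)>0$. If every sequence that the rule can produce belongs to $Y$, then $\dim Y\ge s$.
\end{lem}

\begin{proof}
If $\mu(w)>0$, then $\mu([w,V])=\mu(w)p_w(V)\le C(r_w\delta(V))^s$. So in any cover of $Y$ by sectors, the $s$-th powers of the sizes sum to at least $1/C$. Apply Lemma~\ref{net}.
\end{proof}

Only finitely many words of each length have $\mu(w)>0$, so it is enough to check the hypothesis for long words.

\subsection{Sums over words with distinct digits}\label{partition}
Let $T\subset B\subset\N$ and $t>0$ satisfy $Z_t(T)<\infty$. Then
\begin{equation}\label{cover}
\mathcal H^t_\infty(\pi(\Omega(B)))\le Z_t(T)H_t(B\setminus T).
\end{equation}
Indeed, $\pi(\Omega(T))$ is covered by the sets $\varphi_w(X)$ with $w\in W(T)$ and $|w|=n$. Letting $n\to\infty$ shows that it has zero content. The rest of $\pi(\Omega(B))$ is covered by the sets $\varphi_w(X_{B\setminus T})$, $w\in W(T)$.

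Divide the digits into finite \emph{levels}
\[\mathcal D_0=\{a\colon r_a>1/2\},\qquad\mathcal D_j=\{a\colon2^{-j-1}<r_a\le2^{-j}\}\quad(j\ge1).\]

\begin{lem}\label{Z}
Let $0\le u<t$.
\begin{itemize}
\item[(a)] For each $M\ge1$ there is $C$ such that $Z_t(T\cup R)\le CZ_u(T)$ for all $T,R\subset\N$ with $Z_t(R)\le M$.
\item[(b)] If $\sum_{a\in R}r_a^t\le1/2$, then $Z_t(R)\le2$. If $\sum_{a\in R}r_a^t<\infty$, then $Z_t(R)<\infty$.
\item[(c)] There is $C$ such that for every $T\subset\N$, with $n_j=\#(T\cap\mathcal D_j)$,
\[Z_t(T)\le C\prod_{j\ge1}\max\{1,n_j2^{-uj}\}^{n_j}.\]
\end{itemize}
\end{lem}

\begin{proof}
(a) A word of $W(T\cup R)$ arises from some $v\in W(T)$ by filling its $|v|+1$ slots with words of $W(R)$. So $Z_t(T\cup R)\le\sum_{v\in W(T)}M^{|v|+1}r_v^t$. Use \eqref{distortion} with $\eps=t-u$.

(b) The first claim follows by summing a geometric series. For the second, split off a finite part of $R$ and use (a).

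(c) Since $\sum_{j\ge0}1/((j+1)(j+2))=1$, the multinomial theorem shows that the number of words in $W(T)$ with exactly $k_j$ digits of level $j$ for each $j$ is at most
\[\frac{(\sum_jk_j)!}{\prod_jk_j!}\prod_jn_j^{k_j}\le\prod_j\big((j+1)(j+2)n_j\big)^{k_j}.\]
Put $y_j=(j+1)(j+2)2^{-(t-u)j}$. Level $0$ contributes a bounded factor, and so
\[Z_t(T)\le C\prod_{j\ge1}\sum_{k=0}^{n_j}(n_j2^{-uj}y_j)^k
\le C\prod_{j\ge1}\Big(\max\{1,n_j2^{-uj}\}^{n_j}\sum_{k=0}^{\#\mathcal D_j}y_j^k\Big).\]
The product of the last sums converges, because $\sum_jy_j<\infty$.
\end{proof}

We will often use that, for large $m$,
\begin{equation}\label{poor}
\theta_m<\theta\quad\text{implies}\quad r_m^t<m^{-t/\theta}.
\end{equation}
In particular, Lemma~\ref{Z}(b) gives $Z_t(\N)<\infty$ for every $t>\overline\theta$.

\section{Three-step general construction}
The three subsections below carry out the three steps of the outline. Only (H1) and (H2) are used.

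\subsection{Distributions with small atoms (Step 1)}

\begin{lem}\label{frostman}
Let $A\subset\N$, let $t,\lambda>0$, and let $c_a>0$ for $a\in A$. At least one of the following holds.
\begin{itemize}
\item[(i)] There is a finitely supported probability vector $p$ on $A$ such that $p(a)\le c_a$ for all $a\in A$, and $p(V)\le\lambda\delta(V)^t$ for all non-empty $V\subset\N$.
\item[(ii)] There is $R\subset A$ such that $\sum_{a\in R}c_a\le1$ and $H_t(A\setminus R)\le5^t/\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
Go through the elements $a\in A$ in increasing order. Let $p(a)$ be the largest number in $[0,c_a]$ such that $p(V)\le\lambda\delta(V)^t$ for all non-empty $V\subset A\cap[1,a]$. The value $0$ is always allowed, since $\delta$ is monotone. If the total mass is at least $1$ after finitely many steps, we stop and normalize, and (i) holds.

Otherwise $p(A)\le1$. Let $R=\{a\in A\colon p(a)=c_a\}$, so that $\sum_{a\in R}c_a\le1$. Each $a\in A\setminus R$ belongs to a finite set $V_a\subset A$ with $p(V_a)=\lambda\delta(V_a)^t$. For $i=0,1,\ldots$ in turn, consider those $V_a$ which satisfy $2^{-i-1}<\delta(V_a)\le2^{-i}$ and avoid the sets already selected, and select a maximal disjoint family of them. Then every $V_a$ meets a selected set $V$ with $\delta(V_a)\le2\delta(V)$. So the closed $2\delta(V)$-neighbourhoods of the sets $X_V$, with $V$ selected, cover $X_{A\setminus R}$. The selected sets are disjoint, and therefore
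\[H_t(A\setminus R)\le\sum_V(5\delta(V))^t=\frac{5^t}\lambda\sum_Vp(V)\le\frac{5^t}\lambda.\qedhere\]
\end{proof}

\subsection{Construction of seed sets (Step 2)}
To \emph{shuffle} a finite set $B$ of unused digits is to write all its elements in a uniformly random order. Let $\kappa(B)$ be the cost of the uniform vector on $B$.

\begin{lem}\label{shuffle}
Let $N=\#B$, and suppose that $g=(N/e)\min_{a\in B}r_a^s\ge2$. Shuffling $B$ after a word $w$ multiplies the reserve by at least $g^N$. At every step of the shuffle, the ratio of the cost to the reserve is at most $\kappa(B)/\Lambda(w)$.
\end{lem}

\begin{proof}
We have $N(N-1)\cdots(N-k+1)\ge(N!)^{k/N}\ge(N/e)^k$. So the first $k$ digits multiply the reserve by at least $g^k\ge2^k$. For $k<N$, the next vector has cost at most $\kappa(B)N/(N-k)$, and $N/(N-k)\le k+1\le2^k$.
\end{proof}

\begin{pro}\label{seed}
If $\Gamma_t(\N)>0$ and $0<s<t$, then there is an infinite set $A\subset\N$ with $\dim\mathfrak S(A)\ge s$.
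\end{pro}

\begin{proof}
Fix $u\in(s,t)$ and an integer $\ell\ge4s/(u-s)$. Choose $J\ge1$ so large that for all $j\ge J$ and $N\ge2^{uj}$,
\begin{equation}\label{J}
\ell j2^{-uj}\le\tfrac12,\qquad2^{(u-s)j/2}\ge2^{s+2}e,\qquad2^{N/2}\ge N^{\ell j}.
\end{equation}
The last inequality can be arranged because $j\le u^{-1}\log_2N$. Call a level $j\ge J$ \emph{rich} if $\#\mathcal D_j\ge2^{uj}$. There are infinitely many rich levels, since otherwise Lemma~\ref{Z}(c) would give $Z_t(\N)<\infty$ and so $\Gamma_t(\N)=0$. List them as $j_1<j_2<\cdots$, and put
\[B_k=\mathcal D_{j_k},\quad N_k=\#B_k,\quad A_k=\bigcup_{i\ge k}B_i,\quad G_k=\prod_{i<k}(N_i2^{-uj_i})^{N_i}\ge1.\]

Apply Lemma~\ref{frostman} to $A_k$, with $c_a=2^{-uj}$ for $a\in\mathcal D_j$ and with $\lambda=C_1G_k$. Suppose that (ii) holds, and let $T=(\N\setminus A_k)\cup R$. At each level $j\ge J$ other than $j_1,\ldots,j_{k-1}$, the set $T$ has at most $2^{uj}$ elements. Hence Lemma~\ref{Z}(c) gives $Z_t(T)\le CG_k$, with $C$ independent of $k$ and $C_1$. It follows that $\Gamma_t(\N)\le5^tC/C_1$. We fix $C_1$ so large that this is false. Then (i) holds for every $k$. Since $\delta(V)\le1$ and $s<t$, we obtain finitely supported probability vectors $p_k$ on $A_k$ with
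\begin{equation}\label{pk}
\kappa(p_k)\le C_1G_k,\qquad p_k(a)\le2^{-uj}\quad\text{for }a\in\mathcal D_j.
\end{equation}

Our rule proceeds in stages $k=1,2,\ldots$. In stage $k$ we first make $\ell$ draws, each from $p_k$ conditioned on the unused digits. We then shuffle the set $B_k'$ of unused digits of $B_k$. We show by induction that the reserve is at least $G_k$ at the start of stage $k$, and we bound the cost along the way. For $k=1$ both numbers equal $1$.

Until the shuffle of stage $k$ begins, digits of $A_k$ have been used only in draws. So at most $\ell k\le\ell j_k$ of them have been used. By \eqref{J} and \eqref{pk}, their total $p_k$-mass is at most $1/2$. Each conditioned vector is therefore well defined, is at most $2p_k$, and has cost at most $2C_1G_k$. Drawing a digit of level $j\ge j_k$ multiplies the reserve by at least
\[2^{-s(j+1)}2^{uj-1}\ge2^{(u-s)j_k/2}.\]
So the reserve is at least $G_k$ during the draws, and at least $2^{2sj_k}G_k$ after them.

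By \eqref{cost}, $\kappa(B_k')\le C2^{2sj_k}$. Moreover $N_k'=\#B_k'\ge N_k-\ell j_k\ge N_k/2$, so \eqref{J} gives
\[\frac{N_k'}e\min_{a\in B_k'}r_a^s\ge2N_k2^{-uj_k}\ge2.\]
By Lemma~\ref{shuffle}, the cost is at most $C$ times the reserve throughout the shuffle. The shuffle multiplies the reserve by at least
\[(2N_k2^{-uj_k})^{N_k'}\ge2^{N_k/2}N_k^{-\ell j_k}(N_k2^{-uj_k})^{N_k}\ge G_{k+1}/G_k.\]
This completes the induction.

The rule uses only digits of $A_1$, and by the end of stage $k$ it has used all of $B_k$. So every sequence it produces lies in $\mathfrak S(A_1)$, and Lemma~\ref{mass} applies.
\end{proof}

\subsection{Adding digits into seed sets (Step 3)}
Let $B\subset\N$ be infinite and $D=\N\setminus B$. Let $\nu\colon D\to\N$ be injective with $\N\setminus\nu(D)$ infinite. Define $\iota_\nu\colon\Omega(B)\to\Omega(\N)$ by placing each $d\in D$ at position $\nu(d)$, and the given sequence, in order, at the other positions. Note that $\iota_\nu(\mathfrak S(B))\subset\mathfrak S(\N)$.

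\begin{lem}\label{insert}
For all such $\nu$ and all $Y\subset\Omega(B)$ we have $\dim\iota_\nu(Y)\le\dim Y$. There is a choice of $\nu$ for which equality holds for all $Y$.
\end{lem}

\begin{proof}
The image of $[w,V]\cap\Omega(B)$ lies in a sector $[v,V]$, where $v$ arises from $w$ by inserting distinct digits of $D$. By \eqref{distortion}, $r_v\le Cr_w$. So the inequality follows from Lemma~\ref{net}.

Now choose $\nu$ with even values, increasing so fast that $\prod_{\nu(d)\le n}r_d^-\ge e^{-n}$ for all $n$. Let $[v,V]$ meet $\iota_\nu(Y)$. Put $n=|v|$, and let $w$ be $v$ with the digits of $D$ deleted. If $n+1\notin\nu(D)$, then $\iota_\nu^{-1}([v,V])\subset[w,V]$. If $n+1=\nu(d)$, then $d\in V$, so $\delta(V)\ge r_d^-$, and we use $\iota_\nu^{-1}([v,V])\subset[w,\N]$. In both cases the preimage lies in a sector of size at most
\[e^{n+1}r_v\delta(V)\le C(r_v\delta(V))^{1-\eps}.\]
Here $\eps\in(0,1)$ is arbitrary, and we have used \eqref{distortion}. Lemma~\ref{net} gives $(1-\eps)\dim Y\le\dim\iota_\nu(Y)$.
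\end{proof}

\section{Proofs of the main results}
We prove Theorems~\ref{thmA}, \ref{thmB} and \ref{thmC} in this order, in the notation of Section~\ref{setting}. The remaining statements are proved in Sections~\ref{rest} and \ref{pfex}.

\subsection{Proof of Theorem~\ref{thmA}}
If $\Gamma_t(\N)=0$, then $\dim\Omega(\N)\le t$ by \eqref{cover}. Hence $\dim\Omega(\N)\le\Delta(\N)$. If $0<s<t<\Delta(\N)$, then $\Gamma_t(\N)>0$, and Proposition~\ref{seed} and Lemma~\ref{insert} give $\dim\mathfrak S(\N)\ge s$. This proves (a). Every infinite subfamily of $(\varphi_n)$ again satisfies (H1) and (H2), so
\begin{equation}\label{sub}
\dim\mathfrak S(B)=\dim\Omega(B)=\Delta(B)\quad\text{for every infinite }B\subset\N.
\end{equation}

For (b), put $B=\N\setminus D$. Suppose that each $d\in D$ occurs at the same position $\nu(d)$ in all sequences of a non-empty set $Y\subset\Omega(\N)$. If $\N\setminus\nu(D)$ is finite, then $Y$ is countable. Otherwise $B$ is infinite and $Y\subset\iota_\nu(\Omega(B))$. In both cases $\dim Y\le\Delta(B)$, by Lemma~\ref{insert} and \eqref{sub}. If $B$ is infinite, the bound is attained by $\iota_\nu(\mathfrak S(B))$ for the map $\nu$ provided by Lemma~\ref{insert}. If $B$ is finite, it is attained by a single element of $\mathfrak S(\N)$.\qed

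\subsection{Proof of Theorem~\ref{thmB}}\label{pfB}
We first construct a thin seed set, and then show that its dimension cannot be improved.

\begin{lem}\label{thinseed}
There is a thin set $Q$ with $\dim\Omega(Q)\ge\rho$.
\end{lem}

\begin{proof}
We may assume $\rho>0$. By a diagonal argument, for each large $n$ there is $m(n)>n$ such that $L_{m(n)}=o(nL_n)$ and $\liminf_n\theta_{m(n)}\ge\rho$. Let $n_1$ be large and $n_{i+1}=m(n_i)$. Then $L_{n_i}=O(\log n_i)$, and so $L_{n_{i+1}}=o(n_i\log n_i)$. Let $m_1=n_1$, and let $m_{k+1}$ be the first $n_i$ that is at least $4m_k$. The term preceding it lies in $[m_k,4m_k)$. Therefore
\[L_{m_{k+1}}=o(m_k\log m_k),\qquad\liminf_{k\to\infty}\theta_{m_k}\ge\rho.\]
Choose positive integers $h_k\le\log m_k$ tending to infinity so slowly that $h_kL_{m_{k+1}}=o(m_k\log m_k)$. Let $B_k$ be the set of multiples of $h_k$ in $(m_k/2,m_k]$. Then $Q=\bigcup_kB_k$ is thin, and $N_k=\#B_k\sim m_k/(2h_k)$.

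Let $0<s<\rho$ and $c=(1-s/\rho)/2$. Since $r_{m_k}^s=m_k^{-s/\theta_{m_k}}$, there is $k_0$ such that $N_kr_{m_k}^s/e\ge m_k^c\ge2$ for $k\ge k_0$. Shuffle $B_{k_0},B_{k_0+1},\ldots$ in turn. By Lemma~\ref{shuffle}, the reserve after $B_k$ is at least $m_k^{cN_k}$. By \eqref{cost},
\[\log\kappa(B_{k+1})\le2sL_{m_{k+1}}+O(1)=o(N_k\log m_k).\]
So Lemmas~\ref{shuffle} and \ref{mass} give $\dim\Omega(Q)\ge s$.
\end{proof}

\begin{lem}\label{gap}
Assume {\rm(H3)}, and let $\theta>\rho$.
\begin{itemize}
\item[(a)] There are $\eta\in(0,1/2)$ and an infinite set $\mathcal M\subset\N$ with the following property. If $B\subset\N$ and $\#(B\cap[1,n])\le2\eta n$ for infinitely many $n\in\mathcal M$, then $\Delta(B)\le\theta$.
\item[(b)] If $\theta<\overline\theta$, then $\Delta(\N)<\overline\theta$.
\end{itemize}
\end{lem}

\begin{proof}
There are $\eps>0$ and an infinite set $\mathcal M$ such that, for $n\in\mathcal M$, we have $\theta_m<\theta$ for all $m$ in
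\[R_n=\{m>n\colon L_m\le\eps nL_n\}.\]
Put $c=\theta\gamma\eps$. Let $t>\theta$ and $0\le u<t$, and let $n\in\mathcal M$ be large. By \eqref{poor}, $\sum_{m\in R_n}r_m^t\le1/2$. So for $T=B\cap([1,n]\cup R_n)$, parts (a) and (b) of Lemma~\ref{Z} give $Z_t(T)\le CZ_u(B\cap[1,n])$. Every $m\in B\setminus T$ satisfies $L_m>\eps nL_n$, so (H3) gives $H_t(B\setminus T)\le e^{-cnL_n}$. Thus
\begin{equation}\label{gapeq}
\Gamma_t(B)\le CZ_u(B\cap[1,n])\,e^{-cnL_n}\quad\text{for all large }n\in\mathcal M.
\end{equation}

(a) Take $u=0$, and $\eta\in(0,1/2)$ with $6q\eta<c$. If $n$ is large and $k=\#(B\cap[1,n])\le2\eta n$, then \eqref{growth} gives
\[Z_0(B\cap[1,n])\le e\,k!\le e\,n^{2\eta n}\le e^{1+6q\eta nL_n}.\]
So \eqref{gapeq} shows that $\Gamma_t(B)=0$ for every $t>\theta$.

(b) Choose $\theta<u<t<\overline\theta<v$ with $v-u<c$. For large $n$, every $w\in W([1,n])$ satisfies $r_w\ge e^{-nL_n}$. Hence $Z_u([1,n])\le e^{(v-u)nL_n}Z_v(\N)$. Since $Z_v(\N)<\infty$, \eqref{gapeq} gives $\Gamma_t(\N)=0$.
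\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(a) The set $Q$ of Lemma~\ref{thinseed} has density zero. So $\Delta(Q)=\rho$, by \eqref{sub} and Lemma~\ref{gap}(a). Apply Theorem~\ref{thmA}(b) with $D=\N\setminus Q$.

(b) Take $\eta$ and $\mathcal M$ from Lemma~\ref{gap}(a). Choose an increasing sequence $n_k\in\mathcal M$ with $n_k/n_{k+1}\to0$, and let $A=\N\cap\bigcup_k(\eta n_k,n_k]$. Uniformly for $\eta n_k<N\le\eta n_{k+1}$, we have
\[\frac{\#(A\cap[1,N])}N=f\Big(\frac N{n_k}\Big)+o(1),\qquad\text{where }f(y)=\frac{\min\{y,1\}-\eta}y.\]
The function $f$ increases strictly on $[\eta,1]$ and decreases strictly on $[1,\infty)$. Hence $\overline d(A)=f(1)=1-\eta$.

Suppose that $F$ retains $A$, and let $D=\Fix(F)\cap A$. Along some sequence of $N$ we have $\#(D\cap[1,N])/N\to1-\eta$. Since $D\subset A$, the corresponding ratios $N/n_k$ tend to $1$. So $\#(D\cap[1,n_k])\ge(1-2\eta)n_k$ for infinitely many $k$. Theorem~\ref{thmA}(b) and Lemma~\ref{gap}(a) now give $\dimH F\le\Delta(\N\setminus D)\le\theta$.

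(c) By (a), $\rho\le\Delta(\N)$, and the principle holds in the case of equality. If $\rho<\Delta(\N)$, it fails by (b). Finally, Lemma~\ref{gap}(b) shows that $\Delta(\N)=\overline\theta$ forces $\rho=\overline\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}\label{pfC}
We call a position $i$ of a word or sequence \emph{displaced} if its $i$-th digit is not $i$. For a thin set $Q$, the set $F_Q$ in \eqref{FQ} is contained in $E^*(S)$. So the theorem follows from the next two lemmas.

\begin{lem}\label{placelower}
There is a thin set $Q$ such that the sequences in $\mathfrak S(\N)$ whose displaced positions all lie in $Q$ form a set of dimension at least $\sigma$.
\end{lem}

\begin{proof}
We may assume $\sigma>0$. Put $\beta_k=L_{2^k}$. By a diagonal argument, there are numbers $K_k\to\infty$ and digits $m_k$ such that, with $\lambda_k=L_{m_k}$ and for large $k$,
\[K_k\beta_k\le\lambda_k\le2^k\beta_k/K_k,\qquad\liminf_{k\to\infty}\theta_{m_k}\ge\sigma.\]
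By \eqref{growth}, $k=O(\beta_k)=o(\lambda_k)$. Also $\lambda_k=O(\log m_k)$. Hence $2^k=m_k^{o(1)}$. In particular, for large $k$ we have $m_k\ge2^{k+1}$. This gives $\beta_{k+1}\le\lambda_k$, and so $\lambda_{k+1}\le2^{k+1}\lambda_k/K_{k+1}$. Choose powers of two $h_k\le k$ such that $h_k\to\infty$ and $h_k=o(\min\{K_k,K_{k+1}\})$. Then
\begin{equation}\label{slow}
h_k\beta_k=o(\lambda_k),\qquad\lambda_{k+1}=o(2^k\lambda_k/h_k).
\end{equation}

Fix a large $k_0$, write $I_k=(2^{k-1},2^k]\cap\N$, and set
\[Q=\bigcup_{k\ge k_0}\{n\in I_k\colon h_k\text{ divides }n\}.\]
This set is thin, and $\#(Q\cap[1,m])\ge m/(4\log_2m)$ for large $m$. Our rule fills position $n$ as follows.
\begin{itemize}
\item If $n\notin Q$, write $n$.
\item If $n\in Q\cap I_k$ and $n/h_k$ is odd, write the least unused element of $Q$.
\item If $n\in Q\cap I_k$ and $n/h_k$ is even, choose uniformly among the unused elements of $Q\cap[1,m_k]$.
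\end{itemize}
In the second case the digit is at most $n$, because fewer than $\#(Q\cap[1,n])$ elements of $Q$ have been used. In the third case there are at least $\#(Q\cap[1,m_k])-2^k=m_k^{1-o(1)}$ choices. The second case ensures that all of $Q$ is used. So every sequence produced lies in $\mathfrak S(\N)$, and its displaced positions lie in $Q$.

Let $0<s<\sigma$ and $c=(\sigma-s)/2$. Divide $I_k$ into $2^{k-2}/h_k$ rounds of $2h_k$ consecutive positions. In each round only the last digit is chosen at random. It multiplies the reserve by at least
\[m_k^{1-o(1)}e^{-s\lambda_k}\ge e^{(\sigma-s-o(1))\lambda_k}.\]
Each of the other digits is at most $2^k$, and multiplies the reserve by at least $e^{-s\beta_k}$. By \eqref{slow}, for large $k$, a complete round therefore multiplies the reserve by at least $e^{c\lambda_k}$, and an initial part of a round by at least $e^{-\lambda_k}$. So at every position of $I_{k+1}$ the reserve is at least
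\[C^{-1}\exp\big(c\,2^{k-2}\lambda_k/h_k-\lambda_{k+1}\big).\]
By \eqref{cost}, the cost at these positions is at most $Ce^{2s\lambda_{k+1}}$. The second relation in \eqref{slow} shows that Lemma~\ref{mass} applies.
\end{proof}

\begin{lem}
Assume {\rm(H3)}. The sequences in $\Omega(\N)$ whose displaced positions have density zero form a set of dimension at most $\sigma$.
\end{lem}

\begin{proof}
Let $t>\theta>\sigma$. There are $\eps\in(0,1/2)$ and an infinite set $\mathcal M$ such that, for $n\in\mathcal M$, the inequalities $L_n/\eps\le L_m\le\eps nL_n$ imply $\theta_m<\theta$. Choose $\eta\in(0,1/2)$ with $4q\eta/\eps<t\gamma\eps$. Let $Y_N$ be the set of $\omega\in\Omega(\N)$ that have at most $\eta n$ displaced positions in $[1,2n]$ for every $n\ge N$. It suffices to prove $\mathcal H^t_\infty(\pi(Y_N))=0$ for each $N$.

Let $n\in\mathcal M$ be large, and put $V=\{m\colon L_m>\eps nL_n\}$. By \eqref{growth}, at most $Ce^{3qL_n/\eps}$ digits satisfy $L_m<L_n/\eps$. The other digits outside $V$ satisfy \eqref{poor}. Hence
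\begin{equation}\label{small}
\sum_{m\notin V}r_m^t\le e^{4qL_n/\eps}.
\end{equation}

For $\omega\in Y_N$, let $w$ be its longest prefix of length at most $2n$ with no digit in $V$. Let $w'$ be the subword of $w$ formed by the digits at displaced positions. If $|w|<2n$, then $\pi(\omega)\in\varphi_w(X_V)$. If $|w|=2n$, then $\pi(\omega)\in\varphi_w(X)$, and $w$ has at least $n/2$ digits larger than $n$ at positions that are not displaced. By (H3), \eqref{distortion} and $\gamma\eps\le1/2$, in both cases the covering set has diameter at most $Cr_{w'}e^{-\gamma\eps nL_n}$.

The word $w$ is determined by its length, its set of displaced positions, and $w'$. There are fewer than $2^{2n+1}$ choices for the first two, and $|w'|\le\eta n$. So \eqref{small} gives
\[\mathcal H^t_\infty(\pi(Y_N))\le C\,2^{2n+1}\exp\big((4q\eta/\eps-t\gamma\eps)nL_n\big).\]
Since $L_n\to\infty$, the right-hand side tends to zero along $\mathcal M$.
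\end{proof}

\subsection{Proofs of \eqref{chain} and Corollary~\ref{patterns}}\label{rest}
The inequality $\sigma\le\rho$ follows from the definitions, and $\rho\le\Delta(\N)$ from Lemma~\ref{thinseed} and \eqref{sub}. Taking $T=\N$ in \eqref{Delta} gives $\Delta(\N)\le\overline\theta$. If $\liminf_n\theta_n>0$, then $L_n\asymp\log n$, and $m=\lfloor n^{\sqrt n}\rfloor$ satisfies $L_m\asymp\sqrt n\,L_n$. For each $\eps>0$ and all large $n$, this $m$ is admissible in the definition of $\sigma$. So $\sigma\ge\liminf_n\theta_n$, and \eqref{chain} is proved.

For Corollary~\ref{patterns}, choose $D_i\in\mathcal C_i$ with $\sum_{a\in D_i}r_a^{1/i}\le2^{-i}$. Put $D=\bigcup_iD_i$ and $B=\N\setminus D$. By Lemma~\ref{Z}(b), $Z_t(D)<\infty$ for every $t>0$. For $0<u<t$ and $T\subset B$, Lemma~\ref{Z}(a) gives $Z_t(T\cup D)\le CZ_u(T)$, and clearly $H_t(B\setminus T)\le H_u(B\setminus T)$. So $\Gamma_t(\N)\le C\Gamma_u(B)$, and $\Delta(\N)\le\Delta(B)$. Now apply Theorem~\ref{thmA}.\qed

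\subsection{Proof of Proposition~\ref{example}}\label{pfex}
Here we denote digits by their values again. Let $B_k=\{N_k+id_k\colon0\le i<n_k\}\subset[N_k,2N_k)$ and $T_k=B_1\cup\cdots\cup B_k$. Then $\#T_k\sim n_k$, and hence $\tau(S)=\tau$. If $\eps<c$ and $n=\#T_k$ is large, then $b_{n+1}=N_{k+1}>b_n^{\eps n}$. So $\rho(S)=0$. Put $s_0=\tau/(2+c(2-\beta))$.

Let $s_0<t<\tau/2<v$. Every $w\in W(T_k)$ satisfies $r_w\ge(2N_k)^{-2\#T_k}$, so
\[Z_t(T_k)\le Z_v(S)(2N_k)^{2(v-t)\#T_k}=N_k^{(2v-2t+o(1))n_k}.\]
Since $\delta(B_i)\le N_i^{\beta-2}$, we also have
\[H_t(S\setminus T_k)\le\sum_{i>k}N_i^{-(2-\beta)t}\le CN_k^{-c(2-\beta)tn_k}.\]
For $v$ close to $\tau/2$, the product of these bounds tends to zero. Hence $\Delta(S)\le s_0$.

Let $0<s<s_0$. A set $V\subset B_k$ with $i\ge2$ elements has $\delta(V)\ge id_k/(8N_k^2)$, and a singleton has $\delta(V)\ge1/(4N_k^2)$. Since $2s<\tau\le1$, this gives
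\[\kappa(B_k)\le\max\Big\{\Big(\frac{8N_k^2}{n_kd_k}\Big)^s,\ \frac{(4N_k^2)^s}{n_k}\Big\}\le CN_k^{(2-\beta)s}.\]
Shuffle the sets $B_k$ in turn, starting from a large index. By Lemma~\ref{shuffle}, the reserve after $B_k$ is at least $N_k^{(\tau-2s-o(1))n_k}$. On the other hand $\kappa(B_{k+1})\le CN_k^{c(2-\beta)sn_k}$, and $c(2-\beta)s<\tau-2s$. So Lemmas~\ref{shuffle} and \ref{mass} give $\dimH E(S)\ge s$. Thus $\dimH E(S)=s_0>\rho(S)$, and the principle fails by Theorem~\ref{thmB}(c).\qed

\section{Some generalizations}
Apart from Proposition~\ref{example}, the proofs used continued fractions only through (H1)--(H3). In the following statement the digit set is $\N$, the sets $E(S)$ and $P(S)$ are replaced by $\Omega(\N)$ and $\mathfrak S(\N)$, and the dimension of a set of sequences is that of its image under $\pi$.

\begin{thm}\label{general}
For every system satisfying {\rm(H1)} and {\rm(H2)}, Theorem~\ref{thmA}, Corollary~\ref{patterns} and the inequalities in \eqref{chain} hold. The sets in Theorem~\ref{thmB}{\rm(a)} and in \eqref{FQ} can be chosen with dimensions at least $\rho$ and $\sigma$ respectively. If {\rm(H3)} is also satisfied, then Theorems~\ref{thmB} and \ref{thmC} hold in full, with $\overline\theta$ in place of $\tau(S)/2$.
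\end{thm}

In particular, if $\theta_n$ converges, then (H1) and (H2) alone give a thin set $Q$ such that the permutations supported on $Q$ have the full dimension $\lim_n\theta_n$. In each example below one may restrict to any infinite set of digits, and the metric is rescaled so that $X$ has diameter $1$.

\subsection{Decaying systems on the interval}
Consider a $d$-decaying system $(f_k)$ on $[0,1]$ with $d>1$, as in \cite{JR} and \cite[Section~5.1]{NT1}. Its derivatives have modulus $k^{-d+o(1)}$, and its images tile the interval in order. Take $\varphi_n=f_{b_n}$, $r_n=\sup_{k\ge b_n}\|f_k'\|_\infty$ and $r_n^-=\min|f'_{b_n}|$. Then (H1) and (H2) hold. The images with $k\ge b_n$ fill an interval of length $b_n^{1-d+o(1)}$, so (H3) holds too.

\subsection{Complex continued fractions and Laurent series}
The $2$-decaying conformal systems of \cite{NT2} act on a compact convex planar set with non-empty interior, which is Ahlfors regular. List the digits in order of non-decreasing norm. Then (H1) follows from Koebe's distortion theorem, and (H2) from the open set condition. Condition (H3) holds if the maps have the form $z\mapsto1/(z+c_n)$, as they do for complex continued fractions.

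For Laurent series over a finite field, as in \cite{N}, let $X=\{x\colon|x|<1\}$. For a non-constant polynomial $A$, the map $x\mapsto1/(A+x)$ is a similarity of $X$ with ratio $|A|^{-2}$ and with image in $\{x\colon|x|=|A|^{-1}\}$. The images are pairwise disjoint. With the digits listed by degree, (H1)--(H3) hold.

The coordinatewise systems of \cite{GOQZ} need not satisfy (H1), and Theorem~\ref{general} does not cover them in general. Nor have we treated the semi-regular continued fractions of \cite[Section~5.2]{NT1}, in which the maps depend on the position.

\end{document}
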